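# Low-frequency inference for quantum Gibbs samplers: recovering a non-commuting Hamiltonian from a single time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ qubits on a lattice that thermalise under a quantum Gibbs sampler with an unknown, non-commuting, finite-range Hamiltonian. The system can be observed only after one fixed time $\Delta>0$, which is neither assumed short nor long enough for equilibration. We prove that, for every $\Delta$ and at every temperature, the local matrix elements of the time-$\Delta$ channel determine the Hamiltonian, with a Lipschitz constant independent of $n$. For purely dissipative dynamics the unknown rates of coupling to the bath are determined as well. For known rates the coherent evolution may be included. Consequently $N$ experiments with product inputs and single-qubit measurements recover all coefficients at rate $\sqrt{(\log n)/N}$, and this rate is minimax optimal. No spectral gap, decay of correlations or genericity is assumed.

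**Contents.** 1. Introduction. 2. Model and observations. 3. Main results. 4. Proofs of the main theorems. 5. Proof of Proposition 7. 6. Proof of Proposition 8. 7. Proofs of Lemmas 5 and 6.

## 1. Introduction

Rigorous methods for learning a quantum many-body system from few experiments work at the two ends of the time axis. At times below the inverse local interaction strength, the channel $e^{tL}$ is locally a small perturbation of $\mathrm{id}+tL$. A local generator can then be recovered from a number of experiments logarithmic in the system size; see [13] for Hamiltonians and [2, 18, 20] for Lindbladians. At the other end one is given copies of the Gibbs state [1, 3, 7] or, in recent work, of an approximately stationary state of a thermalising dynamics [4, 24, 25].

This article concerns the regime in between, where the system is observed after a single time $\Delta$ of arbitrary fixed length. The output is then close neither to the input nor to a stationary state. For classical Markov processes this is the *low-frequency* problem, and it is well known that reversibility removes the ambiguity in the logarithm of the transition operator [12, 14]. That observation gives no usable estimate for many-body systems. The channel has eigenvalues exponentially small in $n$, and only its local matrix elements can be measured. Moreover, the inner product that makes it self-adjoint depends on the unknown Hamiltonian. Methods that search over the logarithms of a channel [22] start from its full tomography. The closest result we know is [6], which treats closed systems: for random Hamiltonians and most times, $H$ is recovered up to scale from polynomially many experiments. We are not aware of any worst-case guarantee with $O(\log n)$ experiments at a single time beyond the perturbative range.

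We prove such a guarantee for the Gibbs samplers with Kubo–Martin–Schwinger (KMS) detailed balance introduced in [8, 10], with Gaussian or other positive, rapidly decaying filters. The core is a stability estimate for the map from the parameters to the channel, uniform in the volume.

The Hamiltonian and the rates are treated by different arguments. For the Hamiltonian we show that a Gibbs state evolved under the sampler of a *different* Hamiltonian loses, in time $\Delta$, relative entropy at least proportional to the squared Euclidean distance between the coefficients. This is a finite-time counterpart of the stationarity test of [4, 25]. Its proof uses an identifiability formula from [7] and, as in [5], a bound on the failure of detailed balance by entropy production. We localise it by comparing volume and boundary terms, in the manner of [15]. Once the Hamiltonian is known, the competing generators are self-adjoint in a common inner product. We then recover the rates by inverting first the exponential and then the filter.

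Section 2 introduces the model and Section 3 states the results. Section 4 derives them from two stability estimates, which are proved in Sections 5 and 6. Section 7 supplies two auxiliary lemmas.

## 2. Model and observations

### 2.1. Basic definitions

Let $(\Lambda,\mathrm{dist})$ be a metric space of $n\ge2$ sites, each carrying a qubit. We write $B(v,r)$ for closed balls and $\ell(v,v')=1+\mathrm{dist}(v,v')$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and vector norms are $|\cdot|_\infty$ and $|\cdot|_2$. Let $\tau=2^{-n}\operatorname{tr}$ and $\langle X,Y\rangle_\tau=\tau(X^*Y)$.

For $\Gamma\subset\Lambda$, let $E_\Gamma X$ be the average of $ZXZ$ over all Pauli strings $Z$ supported in $\Lambda\setminus\Gamma$. This is the normalised partial trace, and $E_\Gamma X$ is supported in $\Gamma$. We abbreviate $E_{v,r}=E_{B(v,r)}$, and $\mathcal P(v,r)$ denotes the Pauli strings supported in $B(v,r)$.

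The single-site Pauli matrices are $S_a$, $a\in\Lambda\times\{1,2,3\}$. Let $\mathcal Q$ be the set of non-identity Pauli strings supported in some unit ball, and attach each $Q\in\mathcal Q$ to the centre of one such ball. In distances and balls, $a$ and $Q$ stand for their sites. For real coefficients $\theta$ put
$$H=\sum_{Q\in\mathcal Q}\theta_QQ,\qquad \sigma=\frac{e^{-H}}{\operatorname{tr}e^{-H}},\qquad \langle X,Y\rangle_\sigma=\operatorname{tr}(\sigma^{1/2}X^*\sigma^{1/2}Y).$$
Note that $\|X\|_\sigma\le\|X\|$.

We write $\mathsf hX=[H,X]$ and $X(t)=e^{it\mathsf h}X$, so that $\sigma^zX\sigma^{-z}=e^{-z\mathsf h}X$. The component of $X$ in the $\nu$-eigenspace of $\mathsf h$ is $X_\nu$. With $\hat k(\nu)=\int k(t)e^{it\nu}dt$ we have $\hat k(\mathsf h)X=\int k(t)X(t)\,dt$.

### 2.2. Generator and data

Fix $\varsigma\ge0$ and a Schwartz function $f:\mathbb R\to(0,\infty)$ with $f(-\nu)=e^{\nu/2}f(\nu)$. Put $\alpha(\nu,\nu')=f(\nu)f(\nu')e^{-\varsigma(\nu-\nu')^2}$ and
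$$L_aX=\sum_{\nu,\nu'}\alpha(\nu,\nu')\left(\frac{S_{a,\nu}^*[X,S_{a,\nu'}]}{1+e^{(\nu-\nu')/2}}+\frac{[S_{a,\nu}^*,X]S_{a,\nu'}}{1+e^{(\nu'-\nu)/2}}\right).\tag{1}$$
For $\varsigma=0$ this is the generator of [10]. For $f(\nu)=e^{-\nu/4-c\nu^2}$ and $\varsigma>0$ it is, up to a constant factor, the Gaussian-weight generator of [8]. Given the parameter $x=(\theta,\gamma)$ and a known $\lambda\in\mathbb R$, the Heisenberg generator and the channel are
$$L_x=i\lambda\mathsf h+\sum_a\gamma_aL_a,\qquad \Phi_x=e^{\Delta L_x}.$$

We use two standard forms of (1). Let $V_a=f(\mathsf h)S_a$ and $\xi\sim N(0,2\varsigma)$. Expanding the commutators gives
$$L_aX=i[G_a,X]+\mathbb E\Big(V_a(\xi)^*XV_a(\xi)-\tfrac12\{V_a(\xi)^*V_a(\xi),X\}\Big),\tag{2}$$
where $G_a=\frac1{2i}\sum\alpha(\nu,\nu')\tanh(\frac{\nu-\nu'}4)S_{a,\nu}^*S_{a,\nu'}$ is Hermitian. Hence $e^{sL_a}$ and $e^{sL_x}$ are unital and completely positive, and they contract $\|\cdot\|$.

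Next, $A_a=e^{\mathsf h/4}V_a$ is Hermitian, and we have the Dirichlet form representation (cf. [9])
$$-\langle X,L_aY\rangle_\sigma=\int w(t)\,\big\langle[A_a(t),X],[A_a(t),Y]\big\rangle_\sigma\,dt,\qquad \hat w(\nu)=\frac{e^{-\varsigma\nu^2}}{2\cosh(\nu/4)}.\tag{3}$$
To check (3), note that the $\sigma$-adjoints of left and right multiplication by a Hermitian $A$ are left multiplication by $e^{\mathsf h/2}A$ and right multiplication by $e^{-\mathsf h/2}A$. Then compare coefficients with (1). The weight $w$ is the convolution of $1/\cosh(2\pi t)$ with the law of $\xi$, so it is bounded below by a positive multiple of $e^{-2\pi|t|}$. In particular $L_a$ is self-adjoint and non-positive for $\langle\cdot,\cdot\rangle_\sigma$, and $\operatorname{tr}(\sigma L_xX)=0$ for all $X$.

The data consist of $N$ independent experiments. In each, every qubit is prepared in an independent, uniformly chosen Pauli eigenstate. The system evolves for time $\Delta$, and every qubit is then measured in an independent, uniformly chosen Pauli basis.

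For Pauli strings $X,Y$ of weights $|X|,|Y|$, consider the following statistic. It is zero unless the preparation bases agree with $X$ and the measurement bases agree with $Y$ on their supports. Otherwise it is $3^{|X|+|Y|}$ times the product of the corresponding input and outcome signs. Its mean is
$$M_x(X,Y)=\tau(X\,\Phi_xY),$$
and we denote its sample average by $\hat M(X,Y)$.

**Assumption 1.** *For some $K\ge2$ and $d\ge1$ we have $|B(v,r)|\le K(1+r)^d$ for all $v,r$. The parameter set $\mathcal X$ consists of the $x=(\theta,\gamma)$ with $|\theta|_\infty\le K$ and $K^{-1}\le\gamma_a\le K$, in one of two settings:*

*(A) $\lambda=0$, and the rates $\gamma$ are unknown;*

*(B) $|\lambda|\le K$, and $\gamma$ is fixed and known.*

The growth condition holds for all subsets of $\mathbb Z^d$ and for discrete tori. Any finite interaction range is covered by rescaling the metric. The inverse temperature is absorbed into $\theta$, so $K$ large corresponds to low temperature. Some dissipation is necessary: without it, the Hamiltonians $\theta S_a$ and $(\theta+\pi/(\lambda\Delta))S_a$ give the same channel.

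Constants, including those implied by $\lesssim$, depend only on $d,K,\Delta,f,\varsigma$ and on quantities shown as subscripts. They never depend on $n$, on the sites or on the parameters.

## 3. Main results

### 3.1. A stability estimate uniform in the volume

For $x,x'\in\mathcal X$, let $|x-x'|_v$ be the largest difference between coordinates attached to the site $v$, and put
$$\varepsilon_R(v)=\max_{X,Y\in\mathcal P(v,R)}|M_x(X,Y)-M_{x'}(X,Y)|.$$

**Theorem 2.** *Let Assumption 1 hold and let $\Delta>0$ be arbitrary. For every $\eta>0$ there are constants $R=R_\eta$ and $C_\eta$ such that, for all $x,x'\in\mathcal X$ and $v\in\Lambda$,*
$$|x-x'|_v\le\eta\,|x-x'|_\infty+C_\eta\,\varepsilon_R(v).\tag{4}$$
*In particular, for $R=R_{1/2}$,*
$$\max_v\varepsilon_R(v)\lesssim|x-x'|_\infty\lesssim\max_v\varepsilon_R(v).$$

The estimate is global on $\mathcal X$ and there are no exceptional times. It holds at phase transitions and for dynamics that mix arbitrarily slowly. Setting (B) shows that any positive amount of thermal dissipation removes the aliasing of the coherent evolution.

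### 3.2. Minimax rates

**Theorem 3.** *Under Assumption 1, for every $z>0$ there is an estimator $\hat x$ such that, for every $x\in\mathcal X$, with probability at least $1-e^{-z}$,*
$$|\hat x-x|_\infty\lesssim t_N:=\sqrt{\frac{\log n+z}{N}}.$$
*It is computed from the $\hat M(X,Y)$ using $O(n\log(N+1))$ evaluations of model moments $M_y(X,Y)$, $y\in\mathcal X$. Each evaluation involves strings of bounded range and is needed only to accuracy $t_N$.*

Thus $O(\epsilon^{-2}\log n)$ experiments give accuracy $\epsilon$. In particular they identify which of the strings in $\mathcal Q$ occur in $H$, when the non-zero coefficients exceed $2\epsilon$ in absolute value. This is the order obtained at short times in [13, 18], and [18] covers much more general generators there.

**Theorem 4.** *Under Assumption 1 there is $c>0$ such that, for all $n\ge2$ and $N\ge1$,*
$$\inf_{\hat\theta}\sup_{x\in\mathcal X}\mathbb P_x\Big(|\hat\theta-\theta|_\infty\ge c\min\big\{1,\sqrt{(\log n)/N}\big\}\Big)\ge c.$$
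*In setting (A) the same bound holds for $\gamma$.*

### 3.3. Concluding remarks

**Dependence on $\Delta$.** The constants produced by the proofs are large and have not been optimised. In setting (A) they must grow at least exponentially in $\Delta$. Indeed, at $\theta=0$, changing one rate by $\epsilon$ changes the channel by $O(\epsilon\Delta e^{-c\Delta})$.

**Computation.** The evaluations in Theorem 3 can be made by simulating the candidate sampler; see [8, 10] for quantum algorithms. We make no claim about classical running time.

**Other models.** We use that $f$ is a positive Schwartz function, so compactly supported filters and the Metropolis weight of [8] are not covered. We also leave open graphs of exponential growth, and the estimation of unknown rates when $\lambda\ne0$.

## 4. Proofs of the main theorems

### 4.1. Almost local observables

We measure locality by the norms
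$$|X|_{v,p}=\|X\|+\max_b\,\ell(b,v)^p\,\|[S_b,X]\|$$
(cf. [16]). We write $X=O_v(\mu)$ if $|X|_{v,p}\lesssim_p\mu$ for every $p\ge0$. Averaging over one site at a time gives
$$\|X-E_\Gamma X\|\le\sum_{b\notin\Gamma}\|[S_b,X]\|.\tag{5}$$
Hence $X=O_v(\mu)$ implies $\|X-E_{v,r}X\|\lesssim_p\mu(1+r)^{-p}$ for every $p$.

The Lieb–Robinson bound for finite-range Hamiltonians (see [21]) states that, if $X$ is supported in $B(v,2)$, then $\|[S_b,X(t)]\|\lesssim\|X\|e^{C|t|-\mathrm{dist}(b,v)}$. For such $X$ it follows that
$$|X(t)|_{v,p}\lesssim_p(1+|t|)^p\|X\|.\tag{6}$$

Put $\zeta=\ell^{-2d-3}$. By the growth condition, the sum of $\ell(v,v')^{-d-1}$ over sites $v'\notin B(v,r)$ is $\lesssim1/(1+r)$, and the full sum is $\lesssim1$. We fix a real function $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$.

**Lemma 5.** *Let $X=O_v(1)$ and $0\le s\le\Delta$. Then $L_xX$ and $e^{sL_x}X$ are $O_v(1)$. Moreover, $(L_x-L_{x'})X$ and $(e^{sL_x}-e^{sL_{x'}})X$ are*
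$$O_v\Big(\sum_j\zeta(j,v)\,|x_j-x_j'|\Big),$$
*where $j$ runs over all coordinates of the parameter.*

**Lemma 6.** *If $X=O_v(\mu)$, then $\|X\|_\tau\le\eta\mu+C_\eta\|X\|_\sigma$ for every $\eta>0$. In particular $\|X\|\lesssim\|X\|_\sigma$ whenever $X$ is supported in $B(v,2)$.*

### 4.2. Two stability estimates

Write $\Phi=\Phi_x$ and $\Phi'=\Phi_{x'}$, and let
$$e_r(v)=\max_{Y\in\mathcal P(v,r)}\|(\Phi-\Phi')Y\|.$$

**Proposition 7.** *For all $x,x'\in\mathcal X$ and $Q_0\in\mathcal Q$,*
$$|\theta_{Q_0}-\theta_{Q_0}'|^2\lesssim\sum_{Q\in\mathcal Q}\ell(Q,Q_0)^{-d-1}\,\|(\Phi-\Phi')Q\|^2.$$

**Proposition 8.** *In setting (A), suppose $\theta=\theta'$. For every $\eta>0$ there are $r=r_\eta$ and $C_\eta$ such that, for all $b$,*
$$|\gamma_b-\gamma_b'|\le\eta\,|\gamma-\gamma'|_\infty+C_\eta\,e_r(b).$$

### 4.3. Proof of Theorem 2

Let $\delta=|x-x'|_\infty$. Lemma 5 gives $(\Phi-\Phi')Y=O_v(C_r\delta)$ for $Y\in\mathcal P(v,r)$. This proves $\varepsilon_R(v)\lesssim_R\delta$. Expanding $E_{v,R}(\Phi-\Phi')Y$ in Pauli strings, it also gives
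$$e_r(v)\le C_r\delta/R+C_R\,\varepsilon_R(v),\qquad R\ge r.$$
It therefore suffices to prove (4) with $e_r(v)$, for some $r=r_\eta$, in place of $\varepsilon_R(v)$.

Splitting the sum in Proposition 7 at distance $r\ge1$ yields
$$|\theta_Q-\theta_Q'|\lesssim r^{-1/2}\delta+e_{r+1}(Q).\tag{7}$$
This settles the coordinates of $\theta$, and with them setting (B).

In setting (A), apply Proposition 8 to $x$ and $x''=(\theta,\gamma')$, with $\eta/2$ in place of $\eta$ and corresponding radius $r$. The discrepancy between $\Phi$ and $\Phi_{x''}$ on $\mathcal P(b,r)$ is at most $e_r(b)$ plus the discrepancy between $\Phi_{x''}$ and $\Phi'$. By Lemma 5 and (7), the latter is bounded for every $r'\ge1$ by
$$C_r\sum_Q\zeta(Q,b)|\theta_Q-\theta_Q'|\le C_r\big(r'^{-1/2}\delta+e_{2r'+1}(b)\big).$$
Taking $r'$ large proves (4). The last assertion follows from (4) with $\eta=1/2$ by maximising over $v$. ∎

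### 4.4. Proof of Theorem 3

Take $R$ from Theorem 2 with $\eta=1/8$. There are $O(n)$ pairs $X,Y$ lying in a common $\mathcal P(v,R)$, and their statistics are bounded. By Hoeffding's inequality, with probability at least $1-e^{-z}$ they all satisfy $|\hat M-M_x|\lesssim t_N$. We work on this event.

Let $\delta_k=2^{1-k}K$ and let $x^0\in\mathcal X$ be arbitrary. Suppose $|x^k-x|_\infty\le\delta_k$. For each site $v$, consider the $y\in\mathcal X$ with $|y-x^k|_\infty\le\delta_k$ that agree with $x^k$ outside $B(v,r)$. Choose among them a net of mesh $\vartheta\delta_k$, whose size depends only on $r$ and $\vartheta$. Let $y^v$ minimise over this net the computed value of
$$\max_{X,Y\in\mathcal P(v,R)}|M_y(X,Y)-\hat M(X,Y)|.$$
Let $x^{k+1}$ agree with $y^v$ in the coordinates attached to $v$.

Some point of the net is within $\vartheta\delta_k$ of $x$ on $B(v,r)$ and within $\delta_k$ of $x$ elsewhere. By Lemma 5 its criterion is $\lesssim t_N+(\vartheta+1/r)\delta_k$. The same bound therefore holds for $\varepsilon_R(v)$ evaluated at the pair $y^v,x$. Since $|y^v-x|_\infty\le2\delta_k$, inequality (4) gives
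$$|y^v-x|_v\le\delta_k/4+C\big(t_N+(\vartheta+1/r)\delta_k\big).$$

Fix $\vartheta$ and $r$ with $C(\vartheta+1/r)\le1/8$. Then $|x^{k+1}-x|_\infty\le\delta_{k+1}$ as long as $\delta_k\ge8Ct_N$. We stop at the first $k$ with $\delta_k<8Ct_N$ and put $\hat x=x^k$. This takes $O(\log(N+1))$ rounds of $O(n)$ evaluations each. ∎

### 4.5. Proof of Theorem 4

Start from $\theta=0$, with $\gamma\equiv1$ in setting (A). Then $L_aX=f(0)^2(S_aXS_a-X)$. Given the preparation and the measurement bases, the outcomes at different sites are independent, and each outcome has probability $\gtrsim1$.

For $v\in\Lambda$ and $0<\epsilon\le1$, define an alternative by setting the coefficient of $S_{(v,3)}$ in $H$ equal to $\epsilon$. The channel remains a product over sites. Only the outcome law at $v$ changes, and by Lemma 5 it changes by $O(\epsilon)$. The Kullback–Leibler divergence of the $N$ experiments from the base point is thus $\lesssim N\epsilon^2$.

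The $n+1$ hypotheses are $\epsilon$-separated. Theorem 2.5 in [23] gives a testing error bounded away from zero when $n\ge2$ alternatives have average divergence at most $(\log n)/10$. It applies with $\epsilon=c'\min\{1,\sqrt{(\log n)/N}\}$ and $c'$ small. For the rates, use instead the alternatives $\gamma_{(v,3)}=1+\epsilon$. ∎

## 5. Proof of Proposition 7

### 5.1. Entropy production

For a faithful state $\varrho$, put
$$I_a(\varrho)=-\operatorname{tr}\big(\varrho\,L_a(\log\varrho-\log\sigma)\big).$$
The next lemma is an inequality of Stroock–Varopoulos type, cf. [17]; for a related estimate for Gibbs samplers see [5]. We include a proof of the form we need.

**Lemma 9.** *For every faithful state $\varrho$,*
$$I_a(\varrho)\ge\int w(t)\,\big\|V_a(t)\varrho^{1/2}-\varrho^{1/2}e^{\mathsf h/2}V_a(t)\big\|_2^2\,dt.$$

*Proof.* For $s\ge0$ the function
$$F_s(z)=\operatorname{tr}\Big(\sigma^{z/2}\varrho^{1-z}\sigma^{z/2}\;e^{sL_a}\big(\sigma^{-z/2}\varrho^z\sigma^{-z/2}\big)\Big)$$
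is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, and $F_0\equiv1$. On $\operatorname{Re}z=0$ it pairs a matrix of trace norm one with the image of a unitary, so $|F_s|\le1$ there. On $\operatorname{Re}z=1$ the same holds after moving $e^{sL_a}$ to the other factor by self-adjointness. The three lines theorem gives $|F_s|\le1$ on the strip.

Consequently $\Psi=-\partial_sF_s|_{s=0}$ has non-negative real part on the strip. Since $L_a1=0$, we have $\Psi(0)=0$ and $\Psi'(0)=I_a(\varrho)$. Harnack's inequality in the disc $|z-\frac12|<\frac12$ gives
$$\operatorname{Re}\Psi(y)\ge\frac y{1-y}\operatorname{Re}\Psi(\tfrac12),\qquad0<y<\tfrac12.$$
Letting $y\to0$ yields $I_a(\varrho)\ge\operatorname{Re}\Psi(\frac12)$.

Finally $\Psi(\frac12)=-\langle X,L_aX\rangle_\sigma$ for $X=\sigma^{-1/4}\varrho^{1/2}\sigma^{-1/4}$. Apply (3) and note that
$$\sigma^{1/4}[A_a(t),X]\sigma^{1/4}=V_a(t)\varrho^{1/2}-\varrho^{1/2}e^{\mathsf h/2}V_a(t).\qquad∎$$

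### 5.2. A global inequality

Objects belonging to a second parameter $\tilde x=(\tilde\theta,\tilde\gamma)\in\mathcal X$ carry a tilde. Put $u=\theta-\tilde\theta$ and $U=H-\tilde H$.

**Lemma 10.** *We have $|u|_2^2\lesssim\operatorname{tr}\big(\sigma(\tilde\Phi U-U)\big)$.*

*Proof.* Define $\varrho_s$ by $\operatorname{tr}(\varrho_sX)=\operatorname{tr}(\sigma e^{s\tilde L}X)$. It is faithful, because it dominates a positive multiple of the invariant state $\tilde\sigma$. The relative entropy $D$ satisfies
$$\frac d{ds}D(\varrho_s\|\tilde\sigma)=-\sum_a\tilde\gamma_a\tilde I_a(\varrho_s),$$
since the coherent term does not contribute. Also $D(\varrho\|\tilde\sigma)=D(\varrho\|\sigma)-\operatorname{tr}(\varrho U)+\text{const}$. As $\varrho_0=\sigma$ and $D(\varrho_\Delta\|\sigma)\ge0$,
$$\int_0^\Delta\sum_a\tilde\gamma_a\tilde I_a(\varrho_s)\,ds\le\operatorname{tr}\big(\sigma(\tilde\Phi U-U)\big).\tag{8}$$
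The integrand is non-negative by Lemma 9. It thus suffices to show that $\sum_a\tilde I_a(\varrho_s)\gtrsim|u|_2^2$ for $s$ below a constant $s_0\in(0,\Delta]$. To this end we construct, for each $a$, an almost local observable $W_a$ whose expectation is controlled by $\tilde I_a$ and which detects $[U,S_a]$.

*Step 1: removing the filter.* Let $\eta>0$. We claim there is an entire function $m$, depending only on $\eta$ and the constants, with Gaussian decay in the strip $|\operatorname{Im}t|\le1$, such that
$$B_a=\hat m(\tilde{\mathsf h})\tilde V_a\quad\text{satisfies}\quad|B_a-S_a|_{a,2d+3}\le\eta.\tag{9}$$
Applying (6) to $\tilde{\mathsf h}S_a$ gives $|e^{it\tilde{\mathsf h}}S_a-S_a|_{a,p}\lesssim_p|t|(1+|t|)^p$. Hence $\chi(\vartheta\tilde{\mathsf h})S_a-S_a=O_a(\vartheta)$ for $0<\vartheta\le1$.

Fix $\vartheta$ small. Let $\hat m_0=\chi(\vartheta\,\cdot)/f\in C_c^\infty$ and $m(t)=m_0(t)e^{-\epsilon t^2}$. As $\epsilon\to0$ we have $\hat mf\to\chi(\vartheta\,\cdot)$ in the Schwartz topology. By (6), this gives (9) for $\epsilon$ small.

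*Step 2: the defect in detailed balance.* For a faithful state $\varrho$ put
$$\mathcal R_\varrho(X)=X\varrho^{1/2}-\varrho^{1/2}e^{\tilde{\mathsf h}/2}X,\qquad\mathcal D_\varrho(X)=(e^{-\tilde{\mathsf h}/2}X)\varrho-\varrho\,e^{\tilde{\mathsf h}/2}X.$$
Then $\mathcal D_\varrho(X)=\mathcal R_\varrho(e^{-\tilde{\mathsf h}/2}X)\varrho^{1/2}+\varrho^{1/2}\mathcal R_\varrho(X)$.

Let $B_{a,t}=e^{-it\tilde{\mathsf h}}B_a$. By a contour shift, $B_{a,t}$ and $e^{\pm\tilde{\mathsf h}/2}B_{a,t}$ are the integrals of $e^{is\tilde{\mathsf h}}\tilde V_a$ against $m(s+t)$ and $m(s+t\pm i/2)$, respectively. Since $1/w(s)\lesssim e^{2\pi|s|}$, Lemma 9 and the Cauchy–Schwarz inequality give
$$\|\mathcal D_\varrho(B_{a,t})\|_1\lesssim_\eta e^{\pi|t|}\,\tilde I_a(\varrho)^{1/2}.\tag{10}$$

*Step 3: the observable $W_a$.* Let $g(t)=\frac\pi2\cosh^{-2}(\pi t)$, so that $\hat g(\nu)=\nu/(2\sinh(\nu/2))$. We use the following form of the identifiability formula of [7]:
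$$\sigma^{1/2}[U,X]\sigma^{1/2}=\int g(t)\,e^{it\mathsf h}\,\mathcal D_\sigma(e^{-it\tilde{\mathsf h}}X)\,dt.\tag{11}$$
To verify it, decompose $X$ into eigenvectors of $\tilde{\mathsf h}$, with eigenvalues $\mu$, and each of these into eigenvectors $Y$ of $\mathsf h$, with eigenvalues $\nu$. Such a $Y$ contributes $(\nu-\mu)\sigma^{1/2}Y\sigma^{1/2}$ to the left side. It contributes $\hat g(\nu-\mu)\,2\sinh(\frac{\nu-\mu}2)\,\sigma^{1/2}Y\sigma^{1/2}$ to the right side, and the two agree.

Let $y_a=\|[U,S_a]\|$ and $Z_a=[U,S_a]/y_a$, with $Z_a=0$ if $y_a=0$. This observable is supported in $B(a,2)$. Define
$$W_a=\int g(t)\Big(Z_a^*(-t)\,\big(e^{-\tilde{\mathsf h}/2}B_{a,t}\big)-\big(e^{\tilde{\mathsf h}/2}B_{a,t}\big)\,Z_a^*(-t)\Big)dt.$$
By (6) we have $W_a=O_a(C_\eta)$. For every $\varrho$,
$$\operatorname{tr}(\varrho W_a)=\int g(t)\operatorname{tr}\big(Z_a^*(-t)\,\mathcal D_\varrho(B_{a,t})\big)dt.$$
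Since $g(t)\lesssim e^{-2\pi|t|}$, (10) and (11) give
$$|\operatorname{tr}(\varrho W_a)|\lesssim_\eta\tilde I_a(\varrho)^{1/2},\qquad\operatorname{tr}(\sigma W_a)=\langle Z_a,[U,B_a]\rangle_\sigma.\tag{12}$$

*Step 4: conclusion.* Put $z_a=\sum_Q\zeta(Q,a)|u_Q|$, so that $|z|_2\lesssim|u|_2$. Lemma 6 gives $\langle Z_a,[U,S_a]\rangle_\sigma\ge c_0y_a$ for a constant $c_0>0$. By (9) and (5), $\|[U,B_a-S_a]\|\lesssim\eta z_a$. Hence
$$|\operatorname{tr}(\sigma W_a)|\ge c_0y_a-C\eta z_a.$$
The state $\sigma$ is invariant for $L_{(\theta,\tilde\gamma)}$, so Lemma 5 yields
$$\Big|\frac d{ds}\operatorname{tr}(\varrho_sW_a)\Big|=\Big|\operatorname{tr}\big(\sigma(\tilde L-L_{(\theta,\tilde\gamma)})e^{s\tilde L}W_a\big)\Big|\lesssim_\eta z_a.$$
Together with (12), this gives
$$c_0y_a\le C_\eta\tilde I_a(\varrho_s)^{1/2}+(C\eta+C_\eta s)z_a.$$

Every $Q\in\mathcal Q$ anticommutes with some $S_a$, so
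$$|y|_2^2\ge\sum_a\|[U,S_a]\|_\tau^2\ge4|u|_2^2.$$
Take Euclidean norms over $a$ in the preceding inequality. Choosing first $\eta$ and then $s_0$ small gives $|u|_2^2\lesssim\sum_a\tilde I_a(\varrho_s)$ for $s\le s_0$. With (8) the lemma follows. ∎

### 5.3. Localisation

Now let $u=\theta-\theta'$, $r_Q=\mathrm{dist}(Q,Q_0)$ and $e_Q=\|(\Phi-\Phi')Q\|$. For $\rho\ge0$ apply Lemma 10 with $\tilde\gamma=\gamma'$, and with $\tilde\theta_Q=\theta'_Q$ if $r_Q\le\rho$ and $\tilde\theta_Q=\theta_Q$ otherwise.

We have $\operatorname{tr}(\sigma Q)=\operatorname{tr}(\sigma\Phi Q)$. Lemma 5, applied to $\tilde\Phi-\Phi'$, therefore gives
$$\big|\operatorname{tr}\big(\sigma(\tilde\Phi Q-Q)\big)\big|\le e_Q+C\sum_{Q':\,r_{Q'}>\rho}\zeta(Q,Q')|u_{Q'}|.$$
Consequently
$$\sum_{r_Q\le\rho}u_Q^2\lesssim\sum_{r_Q\le\rho}|u_Q|e_Q+\sum_{r_Q\le\rho<r_{Q'}}\zeta(Q,Q')|u_Q||u_{Q'}|.$$

Let $\omega(r)=(1+\kappa r)^{-d-1}$ with $0<\kappa\le1$, and write $\omega_Q=\omega(r_Q)$. Integrating the last inequality against $-\omega'(\rho)\,d\rho$ gives
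$$\sum_Q\omega_Qu_Q^2\lesssim\sum_Q\omega_Q|u_Q|e_Q+\sum_{Q,Q'}\zeta(Q,Q')\,(\omega_Q-\omega_{Q'})_+\,|u_Q||u_{Q'}|.$$
Here $(\omega_Q-\omega_{Q'})_+\lesssim\kappa\,\ell(Q,Q')^{d+2}(\omega_Q\omega_{Q'})^{1/2}$. The kernel $\zeta\ell^{d+2}=\ell^{-d-1}$ has bounded row and column sums. The double sum is therefore $\lesssim\kappa\sum_Q\omega_Qu_Q^2$, and it can be absorbed on the left by fixing $\kappa$ small. The Cauchy–Schwarz inequality then gives
$$u_{Q_0}^2\le\sum_Q\omega_Qu_Q^2\lesssim\sum_Q\omega_Qe_Q^2,$$
which proves Proposition 7. ∎

## 6. Proof of Proposition 8

Put $c_a=\gamma_a-\gamma_a'$ and $\delta=|c|_\infty$, which we may assume positive. The generators $L=L_x$ and $L'=L_{x'}$ are self-adjoint and non-positive for the same inner product $\langle\cdot,\cdot\rangle_\sigma$. Their difference is $T=\sum_ac_aL_a$. The proposition follows by combining two claims.

(I) For all $r$ and $\eta>0$ there are $r'$ and $C$ such that $\|TY\|_\tau\le\eta\delta+Ce_{r'}(v)$ for all $Y\in\mathcal P(v,r)$.

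(II) For every $\eta>0$ there are $r$ and $C$ such that $|c_b|\le\eta\delta+C\max_{Y\in\mathcal P(b,r)}\|TY\|_\tau$.

### 6.1. Inverting the exponential

We prove (I), allowing all constants to depend on $r$. Each $-L_a$ is non-negative and all rates are at least $1/K$. The Cauchy–Schwarz inequality therefore gives, for all $X,Y$,
$$|\langle X,TY\rangle_\sigma|\le K\delta\,\|(-L)^{1/2}X\|_\sigma\,\|(-L')^{1/2}Y\|_\sigma.\tag{13}$$
Insert this into $\Phi-\Phi'=\int_0^\Delta e^{(\Delta-s)L}Te^{sL'}ds$. The operator norm induced by $\|\cdot\|_\sigma$ then satisfies
$$\|\Phi-\Phi'\|_{\sigma\to\sigma}\lesssim\delta\int_0^\Delta(\Delta-s)^{-1/2}s^{-1/2}ds\lesssim\delta.\tag{14}$$

Fix $Y\in\mathcal P(v,r)$ and let $X=TY/\delta$. By Lemma 5, $X=O_v(1)$, and the observables $L^jX$ and $L'^jY$ with $j\le2$ have norm $\lesssim1$. So (13) and the spectral theorem give, for real $s,s'$,
$$\big|\langle X,(e^{isL}Te^{is'L'}-T)Y\rangle_\sigma\big|\lesssim\delta(|s|+|s'|).\tag{15}$$

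For $0<\vartheta\le1$ let $F(\mu)=\mu\chi(\vartheta\mu)$. Write $\mu\chi(\mu)=\hat k(\mu)$ with $k$ a Schwartz function, so that $\int isk(s)\,ds=1$. Duhamel's formula gives
$$F(L)-F(L')=\int isk(s)\int_0^1e^{i\vartheta s(1-y)L}\,T\,e^{i\vartheta syL'}\,dy\,ds.$$
Together with (15), this implies
$$\delta^{-1}\|TY\|_\sigma^2=\langle X,TY\rangle_\sigma\lesssim\vartheta\delta+\|(F(L)-F(L'))Y\|_\sigma.\tag{16}$$

Now $F(L)=G(\Phi)$ and $F(L')=G(\Phi')$, where $G(y)=F(\Delta^{-1}\log y)$ belongs to $C_c^\infty(0,\infty)$. Extend $G$ by zero and choose a polynomial $P$ with $\|G-P\|_{C^2[-1,2]}\le\vartheta$. Multiply $G-P$ by a fixed smooth cut-off that equals one on $[0,1]$ and is supported in $(-1,2)$. The product has the form $\hat k_1$ with $\int|sk_1(s)|\,ds\lesssim\vartheta$, by Plancherel's theorem. Since $\|e^{is\Phi}-e^{is\Phi'}\|_{\sigma\to\sigma}\le|s|\,\|\Phi-\Phi'\|_{\sigma\to\sigma}$, (14) gives
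$$\|(G-P)(\Phi)-(G-P)(\Phi')\|_{\sigma\to\sigma}\lesssim\vartheta\delta.$$

The difference $P(\Phi)-P(\Phi')$ is a linear combination of terms $\Phi^i(\Phi-\Phi')\Phi'^j$, whose number and coefficients depend only on $\vartheta$. By Lemma 5, $\Phi'^jY=O_v(C_\vartheta)$. Split this observable into $E_{v,r'}\Phi'^jY$, which we expand in Pauli strings, and a remainder of norm at most $C_\vartheta/r'$, to which we apply (14). This gives
$$\|(P(\Phi)-P(\Phi'))Y\|_\sigma\le C_\vartheta\delta/r'+C_{\vartheta,r'}\,e_{r'}(v).$$

Taking $r'$ large in terms of $\vartheta$, we obtain from (16) that $\|TY\|_\sigma^2\lesssim\vartheta\delta^2+C_\vartheta\,\delta\,e_{r'}(v)$. Hence
$$\|TY\|_\sigma\lesssim\vartheta^{1/2}\delta+C_\vartheta\,e_{r'}(v).$$
As $\vartheta$ is arbitrary and $TY=O_v(\delta)$, Lemma 6 gives (I).

### 6.2. Inverting the filter

To prove (II), consider the form
$$\mathcal K(X,Y)=\sum_ac_a\,\mathbb E\big[\tau(V_a(\xi)^*X)\,\tau(Y^*V_a(\xi))\big]=\sum_ac_a\sum_{\nu,\nu'}\alpha(\nu,\nu')\langle S_a,X_\nu\rangle_\tau\langle Y_{\nu'},S_a\rangle_\tau.$$
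The $S_a$ are orthonormal and $f$ is bounded. Bessel's inequality gives
$$|\mathcal K(X,Y)|\lesssim\delta\,\|X\|_\tau\|Y\|_\tau.\tag{17}$$

Since $\alpha>0$, for $0<\vartheta\le1$ there is a Schwartz function $k_\vartheta$ on $\mathbb R^2$ with
$$\frac{\chi(\vartheta\nu)\chi(\vartheta\nu')}{\alpha(\nu,\nu')}=\iint k_\vartheta(s,s')\,e^{is\nu-is'\nu'}\,ds\,ds'.$$
Using $\|\chi(\vartheta\mathsf h)S_b-S_b\|_\tau\lesssim\vartheta$ and Bessel's inequality again, we find
$$\iint k_\vartheta(s,s')\,\mathcal K\big(S_b(s),S_b(s')\big)\,ds\,ds'=\sum_ac_a\,\big|\langle S_a,\chi(\vartheta\mathsf h)S_b\rangle_\tau\big|^2=c_b+O(\vartheta\delta).$$
By (5), (6) and (17), replacing $S_b(s)$ and $S_b(s')$ by their images under $E_{b,r_0}$ changes the left side by at most $C_\vartheta\delta/r_0$. Thus
$$|c_b|\le C\vartheta\delta+C_\vartheta\big(\delta/r_0+\sup|\mathcal K(X,Y)|\big),\tag{18}$$
where the supremum is over traceless $X,Y$ of norm at most one supported in $B(b,r_0)$.

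It remains to recover $\mathcal K(X,Y)$ from the action of $T$ on local observables. We use a local Pauli average, as is done for Fourier coefficients in [18]. Let $r\ge r_0$ and $\mathsf E=E_{\Lambda\setminus B(b,r)}$. For any matrices $M,M'$, the average of $\tau(Z\,MXZY^*M')$ over $Z\in\mathcal P(b,r)$ equals $\tau(\mathsf E(MX)\,\mathsf E(Y^*M'))$. This vanishes if $M=1$ or $M'=1$, because $\mathsf EX=\mathsf EY^*=0$. Only the jump terms in (2) survive, and
$$\underset{Z\in\mathcal P(b,r)}{\operatorname{ave}}\ \tau\big(Z\,T(XZY^*)\big)=\sum_ac_a\,\mathbb E\,\tau\big(\mathsf E(V_a(\xi)^*X)\,\mathsf E(Y^*V_a(\xi))\big).\tag{19}$$

For any $V$ we have the two bounds
$$\|\mathsf E(V^*X)-\tau(V^*X)\|\le2\|V-E_{b,r}V\|,$$
$$\max\big\{\|\mathsf E(V^*X)\|,\,|\tau(V^*X)|\big\}\le\|V-E_{\Lambda\setminus B(b,r_0)}V\|.$$
The first holds because its left side vanishes when $V$ is supported in $B(b,r)$. The second holds because its left side vanishes when $V$ acts trivially on $B(b,r_0)$. The same bounds apply to $Y^*V$.

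Take $V=V_a(\xi)$. By (5) and (6), and up to factors polynomial in $\xi$, the first right side is $\lesssim\ell(a,b)^{d+1}/r$ and the second is $\lesssim_{r_0}\ell(a,b)^{-2d-2}$. Multiplying these and summing over $a$ shows that (19) differs from $\mathcal K(X,Y)$ by at most $C_{r_0}\delta/r$. The left side of (19) is at most $C_r\max_{Y'\in\mathcal P(b,r)}\|TY'\|_\tau$ in absolute value. Inserting this into (18), and choosing $\vartheta$, $r_0$ and $r$ in this order, proves (II). ∎

## 7. Proofs of Lemmas 5 and 6

### 7.1. Proof of Lemma 5

We write $\ell^{-\infty}$ for a bound that holds with every negative power of $\ell$. We use three rules.

(a) The norms $|\cdot|_{v,p}$ are submultiplicative, and $|X|_{v,p}\le\ell(v,v')^p|X|_{v',p}$. This is immediate from the definition.

(b) If $X=O_v(1)$, then $\|[X,Y]\|\lesssim_p\sum_b\ell(b,v)^{-p}\|[S_b,Y]\|$ for all $Y$ and $p$. Indeed, telescoping $E_{v,k}X$ over integers $k$ writes $X=\sum_kX_k$, with $X_k$ supported in $B(v,k)$ and $\|X_k\|\lesssim_p(1+k)^{-p}$ for every $p$. By (5),
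$$\|[X_k,Y]\|\le2\|X_k\|\sum_{b\in B(v,k)}\|[S_b,Y]\|.$$

(c) If $X=O_v(1)$ and $Y=O_{v'}(1)$, then $[X,Y]=O_v(\ell(v,v')^{-\infty})$. Indeed, (b) gives $\|[X,Y]\|\lesssim\ell(v,v')^{-\infty}$, and (a) gives $|[X,Y]|_{v,2p}\lesssim_p\ell(v,v')^{2p}$. Take the geometric mean of the resulting two bounds on $\|[S_b,[X,Y]]\|$.

For given exponents, each rule involves only finitely many norms of each factor. By (6), the rules therefore apply to time-evolved factors with constants polynomial in the times, and they may be integrated against Schwartz kernels.

The coefficients in (1) are Schwartz functions of $(\nu,\nu')$. Hence there are Schwartz kernels $g_1,g_2$, independent of $H$, with
$$L_aX=\iint\Big(g_1(s,t)\,S_a(s)[X,S_a(t)]+g_2(s,t)\,[S_a(s),X]S_a(t)\Big)ds\,dt.\tag{20}$$
Let $X=O_v(1)$. By (a) and (c), $L_aX=O_v(\ell(a,v)^{-\infty})$ and $[Q,X]=O_v(\ell(Q,v)^{-\infty})$. Summing gives $L_xX=O_v(1)$.

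Moreover, up to factors polynomial in $t$,
$$\partial_{\theta_Q}S_a(t)=i\int_0^t[Q(s),S_a(t)]\,ds=O_a\big(\ell(Q,a)^{-\infty}\big).$$
Differentiating (20) and summing over $a$ gives $\partial_{x_j}L_xX=O_v(\ell(j,v)^{-\infty})$ for every coordinate $j$. Integrating along the segment from $x$ to $x'$ proves the bound on $(L_x-L_{x'})X$.

For the semigroup we use the usual finite-speed argument (cf. [19, Chapter I]). By the Leibniz rule,
$$[S_b,M[Y,M']]-M[[S_b,Y],M']=[S_b,M][Y,M']+M[Y,[S_b,M']].$$
Apply this to the terms of (20), with the factors in either order, and to $[Q,Y]$. By (b) and (c), for all $Y$ and $p$,
$$\big\|[S_b,L_xY]-L_x[S_b,Y]\big\|\lesssim_p\sum_{b'}\ell(b,b')^{-p-d-1}\|[S_{b'},Y]\|.$$
Put $y_b(s)=\|[S_b,e^{sL_x}X]\|$. Since $e^{sL_x}$ is a contraction, Duhamel's formula gives
$$y_b(s)\le y_b(0)+C_p\int_0^s\sum_{b'}\ell(b,b')^{-p-d-1}y_{b'}(s')\,ds'.$$
Multiply by $\ell(b,v)^p\le\ell(b,b')^p\ell(b',v)^p$ and maximise over $b$. Gronwall's lemma gives $e^{sL_x}X=O_v(1)$ for $s\le\Delta$. The remaining bound follows from
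$$e^{sL_x}-e^{sL_{x'}}=\int_0^se^{(s-s')L_x}(L_x-L_{x'})e^{s'L_{x'}}\,ds'.\qquad∎$$

### 7.2. Proof of Lemma 6

Comparisons of this kind appear in [1, 7], and we use the same devices of local averaging and smoothing in frequency. Let $X_r=E_{v,r}X$. The average of $\|X_rZ\sigma^{1/2}\|_2^2$ over $Z\in\mathcal P(v,r)$ equals $\|X_r\|_\tau^2$. Hence, for some such $Z$,
$$\|X\|_\tau\le2\|X-X_r\|+\|XZ\sigma^{1/2}\|_2\le C\mu/r+\|XZ\sigma^{1/2}\|_2.$$

For $\epsilon>0$ and any $Y$, let $Y^\flat=e^{-\epsilon^2\mathsf h^2}Y$, a Gaussian average of the $Y(t)$. Then
$$\|Y^\flat\|\le\|Y\|,\qquad\|Y-Y^\flat\|\lesssim\epsilon\|\mathsf hY\|,\qquad\|e^{\mathsf h/2}Y^\flat\|\lesssim_\epsilon\|Y\|.$$
We have $\|\mathsf hX\|\lesssim\mu$ and $\|\mathsf hZ\|\lesssim_r1$. So replacing $X,Z$ by $X^\flat,Z^\flat$ changes $\|XZ\sigma^{1/2}\|_2$ by at most $C_r\epsilon\mu$. Finally,
$$X^\flat Z^\flat\sigma^{1/2}=\Big(e^{\mathsf h/4-\epsilon^2\mathsf h^2}\big(\sigma^{1/4}X\sigma^{1/4}\big)\Big)\big(e^{\mathsf h/2}Z^\flat\big)$$
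has Hilbert–Schmidt norm $\lesssim_\epsilon\|X\|_\sigma$. Choosing $r$ large and then $\epsilon$ small proves the first assertion.

If $X$ is supported in $B(v,2)$, then $\|X\|\lesssim\|X\|_\tau$ and $X=O_v(\|X\|_\tau)$. The second assertion follows on taking $\eta=1/2$. ∎
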